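\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\pb}[1]{\left\{#1\right\}}
\newcommand{\str}{\mathrm{Str}}

\title{Hamiltonian Analysis of Integrable Sigma Models on Graded
Supercosets with Degenerate Kinetic Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Hamiltonian analysis of sigma models on graded supercosets
from one choice of couplings to all integrable ones. For a grading by any
finite abelian group with non-vanishing brackets, we prove that a Lax pair
diagonal in the grading exists only for the $Z_N$ couplings of Young and
Osten. For every such model we show that there are no secondary constraints
and that the transfer matrices are first class and in involution. Where the
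constraint algebra has constant rank, we find the Dirac brackets of the
currents and all gauge symmetries. These include new bosonic analogues of
$\kappa$-symmetry. Under a regularity condition their number is fixed by the
exponents of the algebra.
\end{abstract}

\section{Introduction}

Sigma models on cosets $G/H$ of Lie supergroups describe strings in
Ramond-Ramond backgrounds. The best known example is the Green-Schwarz action
on $AdS_5\times S^5$ \cite{MT}. There $H$ is the degree zero part of a $Z_4$
grading \cite{BBHZZ}, and the grading is responsible for the Lax pair
\cite{BPR}. The same coset carries a second integrable action, which appears
in the pure spinor formulation. This second action has a kinetic term for
every coset current, while the first has none for the fermionic currents.

Young \cite{Young} generalised the second action to $Z_N$ gradings, and its
one-loop behaviour was studied in \cite{KY}. Kluso\v{n} \cite{Kluson} gave
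its Hamiltonian formulation for $N=2n$. He obtained the Poisson brackets of
the left-invariant currents, the Hamiltonian and the Noether charge. This
model is now well understood. Its transfer matrices are in involution
\cite{Ke1}, and in the bosonic case it has been shown to have commuting local
charges \cite{LMV} and to be an affine Gaudin model \cite{VicedoG}.

Much less is known when some kinetic terms are missing. For $N=4$ the
constraints and the involution of the charges were treated by Magro
\cite{Magro} and Vicedo \cite{Vicedo}. For $N=4m$, Ke and collaborators
constructed an action with a single kinetic term \cite{Ke2} and found its
exchange algebra \cite{Ke3}. Hoare \cite{Hoare} gave an action of this type
for every $N$ and remarked that it may have additional local symmetries.
Osten \cite{Osten} scanned the couplings for $N\le6$ and found, for each $N$,
a family that interpolates between the two types. His paper leaves four
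questions open. Is the list complete (see also \cite{CKO})? Are the models
integrable in the Hamiltonian sense? What replaces $\kappa$-symmetry when the
directions without a kinetic term are bosonic? How are the members of the
family related?

The goal of this paper is to answer these questions for all $N$. The models
are labelled by an integer $K$ with $0\le2K<N$, and \cite{Kluson} is the case
$K=0$. The main observation is that they share one phase space, one Lax
matrix and one Hamiltonian. The constraints only lower the order of the poles
of the Lax matrix from $N-1$ to $N-1-K$.

The paper is organised as follows. In section \ref{s2} we classify the
couplings and prove that Osten's family is complete, even if non-cyclic
abelian gradings are allowed. In section \ref{s3} we find the primary
constraints. In section \ref{s4} we compute their algebra and the Dirac
brackets of the currents. In section \ref{s5} we show that no further
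constraints arise and relate the models with different $K$. In section
\ref{s6} we determine the local symmetries and count the degrees of freedom.
For the flag manifold of $GL(N)$, for example, there are $K+1-\gcd(K+1,N)$
new local symmetries of each chirality. In section \ref{s7} we prove that the
transfer matrices are commuting observables. We also settle a question about
the Noether charge raised at the end of \cite{Kluson}.

Some problems remain. The classification concerns the Lax ansatz of
\cite{Young,Osten}, and special gradings in which some brackets vanish may
allow more couplings. We prove involution of the charges but not their
completeness in the sense of Liouville. Finally, the worldsheet metric is
fixed throughout. Making it dynamical would be the next step towards a string
interpretation of these models.

\section{Formulation of the model and its integrable couplings}\label{s2}

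Let $\bg$ be a finite-dimensional complex Lie superalgebra, possibly purely
even. We assume that it has an even, supersymmetric, non-degenerate invariant
form $(\ ,\ )$, such as a supertrace. Let it be graded by a finite abelian
group $\Gamma$,
\begin{equation}
\bg=\bigoplus_{r\in\Gamma}\bg_r\ ,\qquad
[\bg_a,\bg_b]\subset\bg_{a+b}\ ,\qquad
(\bg_a,\bg_b)=0\quad\text{unless }a+b=0\ ,
\end{equation}
and put $\bh=\bg_0$. One may also use a real form in which every $\bg_r$ is
real. All fields and parameters take values in the Grassmann envelope of
$\bg$. The bracket is then antisymmetric and the form is symmetric, so no
grading signs appear.

The worldsheet is a cylinder, with $x=x^1$ periodic and
$\partial_\pm=\partial_0\pm\partial_1$. We write $J_\pm=g^{-1}\partial_\pm g$
and denote the component in $\bg_r$ by a superscript $(r)$. We consider the
actions
\begin{equation}\label{action}
S=\frac12\int d^2x\sum_{r\in\Gamma}s_r\,(J_+^{(r)},J_-^{(-r)})\ ,\qquad s_0=0\ ,
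\end{equation}
with constants $s_r$ that do not all vanish. The kinetic term of $J^{(r)}$ is
proportional to $s_r+s_{-r}$ and its Wess-Zumino term to $s_r-s_{-r}$. Up to
normalisation and orientation, the model of \cite{Kluson} has $\Gamma=Z_{2n}$
and $s_r=r/2n$ for $0\le r<2n$.

Under $\delta g=g\xi$ we have $\delta J_\pm=\partial_\pm\xi+[J_\pm,\xi]$.
Hence $\delta S=-\frac12\int d^2x\,(\xi,E)$, where
\begin{equation}
E^{(r)}=s_{-r}\partial_+J_-^{(r)}+s_r\partial_-J_+^{(r)}
+\sum_{a+b=r}(s_{-b}-s_a)[J_+^{(a)},J_-^{(b)}]\ .
\end{equation}
Following \cite{Young,Osten}, we look for a connection
\begin{equation}
L_+=\sum_r u_rJ_+^{(r)}\ ,\qquad L_-=\sum_r v_rJ_-^{(r)}\ ,\qquad u_0=v_0=1\ ,
\end{equation}
with curvature $F=\partial_+L_--\partial_-L_++[L_+,L_-]$. We call it a
\emph{diagonal Lax pair} if
\begin{equation}\label{def}
F^{(r)}=\nu_rE^{(r)}
\end{equation}
for every field $g$, where the constant $\nu_r$ is non-zero unless $E^{(r)}$
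vanishes identically. We do not assume that there is a spectral parameter.
For the necessary conditions, and only for them, we assume
\begin{equation}\label{generic}
[\bg_a,\bg_b]\neq0\qquad\text{for all }a,b\neq0\ .
\end{equation}

We eliminate $\partial_+J_-$ with the Maurer-Cartan identity and obtain
\begin{align}
E^{(r)}&=(s_r+s_{-r})\,\partial_-J_+^{(r)}
+\sum_{a+b=r}(s_{-b}-s_a-s_{-r})[J_+^{(a)},J_-^{(b)}]\ ,\label{E}\\
F^{(r)}&=(v_r-u_r)\,\partial_-J_+^{(r)}
+\sum_{a+b=r}(u_av_b-v_r)[J_+^{(a)},J_-^{(b)}]\ .
\end{align}
At a given point $J_+$, $J_-$ and $\partial_-J_+$ are independent. By
(\ref{generic}), the condition (\ref{def}) is therefore equivalent to
\begin{equation}\label{coef}
u_av_b=v_r+\nu_r(s_{-b}-s_a-s_{-r})\qquad\text{for all }a+b=r\ .
\end{equation}
Here $b=0$ expresses the matching of the derivative terms, and $a=0$ is
trivial. For $r=0$ we get $v_{-a}=1/u_a$. Put $\Delta_r(c)=s_{c+r}-s_c$. With
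$b=-c$, equation (\ref{coef}) says that
\begin{equation}\label{fe}
\frac{u_{c+r}}{u_c}=\mu_r-\nu_r\Delta_r(c)\qquad\text{for all }c\in\Gamma
\end{equation}
with some constant $\mu_r$. Its value $\mu_r=v_r-\nu_rs_{-r}$ follows from
(\ref{fe}) at $c=-r$.

Note that $\sum_c\Delta_r(c)=0$. By (\ref{E}), $E^{(r)}$ vanishes identically
exactly when $\Delta_r$ is constant, that is, when $\Delta_r\equiv0$. Such
$r$ form a subgroup $\Gamma_0$. For $r\notin\Gamma_0$ we multiply (\ref{fe})
by the same equation with $(r,c)$ replaced by $(-r,c+r)$. This gives
\begin{equation}
\big(\mu_r-\nu_r\Delta_r(c)\big)\big(\mu_{-r}+\nu_{-r}\Delta_r(c)\big)=1\ .
\end{equation}
Since $\nu_r\nu_{-r}\neq0$, this is a quadratic equation, and so
\emph{$\Delta_r$ takes at most two values}. For connections of exponential
form and non-degenerate kinetic terms, this property is contained in the
criterion of Beisert and L\"ucker \cite{BL}. We now find all its solutions.

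The function $s(c)=s_c$ descends to $\Gamma/\Gamma_0$. We work in this
quotient and call its order $N$. Order the complex numbers
lexicographically, which is compatible with addition. For $r\neq0$ the
function $\Delta_r$ is not identically zero and sums to zero. It thus takes
exactly one positive and one negative value. In particular $s$ is injective,
and we can list the elements so that
\[
s(c_0)<s(c_1)<\dots<s(c_{N-1})\ .
\]
For $i\ge2$ take $r=c_i-c_1$. Both $\Delta_r(c_1)$ and $\Delta_r(c_0)$ are
positive, so they are equal:
\begin{equation}\label{order}
s(c_0+c_i-c_1)=s(c_i)-\beta\ ,\qquad\beta=s(c_1)-s(c_0)>0\ .
\end{equation}
This also holds for $i=1$. Write $c_0+c_i-c_1=c_{\pi(i)}$. By (\ref{order}),
$\pi$ is strictly increasing and $0\le\pi(i)<i$. Hence $\pi(i)=i-1$. With
$\gamma=c_1-c_0$ we conclude that $c_i=c_0+i\gamma$ and
$s(c_i)=s(c_0)+i\beta$.

The quotient is therefore $Z_N$, with generator $\gamma$. Let $K$ be the
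index for which $c_K=0$. After rescaling the action we have
\begin{equation}\label{couplings}
s_c=\frac cN\qquad\text{for }-K\le c\le M\ ,\qquad M=N-1-K\ .
\end{equation}
Changing the signs of $\gamma$ and of the action exchanges $K$ and $M$, so we
may take $K\le M$.

Conversely, for the couplings (\ref{couplings}) put $u_c=z^c$ for
$-K\le c\le M$, so that
\begin{equation}\label{lax}
L_+(z)=\sum_{c=-K}^{M}z^cJ_+^{(c)}\ ,\qquad
L_-(z)=\sum_{c=-M}^{K}z^cJ_-^{(c)}\ .
\end{equation}
For $0<r<N$ the number $N\Delta_r(c)$ equals $r$ or $r-N$, and
$u_{c+r}/u_c=z^{N\Delta_r(c)}$. Thus (\ref{fe}) holds with
$\nu_r=z^{r-N}-z^r$, and
\begin{equation}\label{curv}
F(z)=\sum_{r=1}^{N-1}(z^{r-N}-z^r)\,E^{(r)}\ .
\end{equation}
These are the models of \cite{Young} for $K=0$ and of \cite{Osten} for $K>0$.
We have proved that there are no others.

\begin{result}
Under the assumption (\ref{generic}), the action (\ref{action}) has a diagonal
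Lax pair if and only if its couplings are, up to an overall factor, the
pull-back of (\ref{couplings}) by a surjective homomorphism
$\chi:\Gamma\to Z_N$, with $0\le2K<N$.
\end{result}

It was observed in \cite{Osten} that the literal analogue of the
Green-Schwarz action does not seem to exist in general. This analogue has
$\Gamma=Z_{2n}$, $n\ge2$, and kinetic terms for exactly the non-zero even
degrees. We can now prove it. The kernel of $\chi$ cannot contain a non-zero
even degree. Nor can it contain an odd degree $r$, since $r+2$ would then
have a kinetic term. So $\chi$ is an automorphism and preserves parity. The
kinetic terms occupy the interval $K<c<N-K$, which consists of even numbers
only if it has a single element. Hence $n=2$.

From now on $\bg$ is graded by $Z_N$, $\bh$ is the degree zero part of this
grading, and the couplings are (\ref{couplings}). We no longer assume
(\ref{generic}).

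\section{Hamiltonian formalism}\label{s3}

Let $\Omega$ be the automorphism that acts on $\bg_r$ by $e^{2\pi ir/N}$. A
function $V(z)$ with values in $\bg$ is called equivariant if
$V(e^{2\pi i/N}z)=\Omega V(z)$. We use the spaces of equivariant Laurent
polynomials
\[
\mA_{[a,b]}=\bigoplus_{j=a}^b z^j\bg_j\ .
\]
A subscript $j$ on a Laurent polynomial denotes the coefficient of $z^j$.
Subscripts such as $>0$ select the corresponding powers, and a prime denotes
$d/dz$.

As canonical variables we take $g$ and the momentum $P$, which is the
derivative of the Lagrangian with respect to $J_0$:
\begin{equation}\label{P}
P^{(c)}=\tfrac12\big(s_cJ_+^{(c)}+s_{-c}J_-^{(c)}\big)\ .
\end{equation}
It plays the role of $-D\Pi_J$ in \cite{Kluson}. We write $J$ for the spatial
current $J_1$. For $K<c\le M$ we have $s_c+s_{-c}=1$, and (\ref{P})
determines $J_0^{(c)}$. For $|c|\le K$ we have $s_{-c}=-s_c$, and we obtain
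the primary constraints
\begin{equation}\label{prim}
P^{(c)}-\frac cNJ^{(c)}\approx0\ ,\qquad|c|\le K\ .
\end{equation}
Only the one with $c=0$ occurs in \cite{Kluson}.

Next we collect $J$ and $P$ into one Laurent polynomial,
\begin{equation}\label{L}
L(z)=\sum_{j=-N}^{N-1}A_jz^j\ ,\qquad
A_c=P^{(c)}+\Big(1-\frac cN\Big)J^{(c)}\ ,\qquad
A_{c-N}=-P^{(c)}+\frac cNJ^{(c)}\ ,
\end{equation}
where $0\le c<N$. Each $\bg_c$ occurs in $\mA_{[-N,N-1]}$ with exactly two
powers of $z$. An element of this space is therefore fixed by its value and
its first derivative at $z=1$. For $L$ these are
\begin{equation}\label{jet}
L(1)=J\ ,\qquad L'(1)=NP\ .
\end{equation}
This description of phase space is the one that underlies the Gaudin
formulation \cite{VicedoG}.

The definition (\ref{L}) does not involve $K$. Comparing it with
(\ref{prim}), we see that the primary constraint surface is
\begin{equation}
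\Sigma_K=\{A_j=0\ \text{ for }|j|>M\}=\{L\in\mA_{[-M,M]}\}\ .
\end{equation}
On $\Sigma_K$, equation (\ref{P}) gives $A_c=J^{(c)}$ for $|c|\le K$. It also
gives $A_c=\frac12J_+^{(c)}$ and $A_{c-N}=-\frac12J_-^{(c)}$ for $K<c\le M$.
Hence $L=\frac12(L_+-L_-)$ is the spatial component of (\ref{lax}). For
$N=4$, the fact that one Lax matrix serves both actions is known from
\cite{Magro,Vicedo}.

We smear the constraints with a parameter $\epsilon(x)\in\mA_{[-K,K]}$,
\begin{equation}\label{C}
C[\epsilon]=\int dx\Big[(\epsilon(1),P)+\frac1N(\epsilon'(1),J)\Big]
=\int dx\big[(\epsilon_{>0},L)_N-(\epsilon_{\le0},L)_{-N}\big]\ .
\end{equation}
From now on $\approx$ means equality on $\Sigma_K$.

\section{Algebra of currents and constraints}\label{s4}

The canonical bracket is the one for which $\int dx\,(\xi,P)$ generates
$\delta g=g\xi$. If $X$ is a functional of $J$ and $P$ with
$\delta X=\int dx\,[(\xi,\delta P)+(\zeta,\delta J)]$, it reads
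\begin{equation}\label{can}
\pb{J,X}=\partial_1\xi+[J,\xi]\ ,\qquad
\pb{P,X}=\partial_1\zeta+[J,\zeta]+[P,\xi]\ .
\end{equation}
This is the current algebra of \cite{Kluson}, written in variables in which
it does not depend on the couplings.

All the brackets we need follow from one rule. Let $V(z)$ be equivariant,
rational and regular at $z=1$. Suppose that
\begin{equation}\label{hyp}
V(1)=\xi\ ,\qquad V'(1)=N\zeta\ ,\qquad\partial_1V+[L,V]\in\mA_{[-N,N-1]}\ .
\end{equation}
Then
\begin{equation}\label{rule}
\pb{L(z),X}=\partial_1V(z)+[L(z),V(z)]\ .
\end{equation}
Indeed, both sides lie in $\mA_{[-N,N-1]}$. By (\ref{jet}) and (\ref{can})
they have the same value and the same derivative at $z=1$.

For $X=C[\epsilon]$ we take $V=\epsilon$. The first two conditions in
(\ref{hyp}) hold by (\ref{C}). The third holds on $\Sigma_K$ because
$M+K=N-1$. Therefore
\begin{equation}\label{LC}
\pb{L,C[\epsilon]}\approx\partial_1\epsilon+[L,\epsilon]\ .
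\end{equation}
Every constraint, whether first or second class, thus acts on $L$ as a gauge
transformation. For $N=4$ this property was used in \cite{Vicedo} to construct
the Lax matrix.

We now insert (\ref{LC}), with parameter $\eta$, into the second form of
(\ref{C}). Only the powers $z^j$ with $|j|>M$ in $\partial_1\eta+[L,\eta]$
contribute. The derivative term has none, since $K\le M$. Powers above $M$
come only from $\eta_{>0}$, and powers below $-M$ only from $\eta_{<0}$. The
power $z^{-N}$ does not occur. We obtain
\begin{equation}\label{CC}
\pb{C[\epsilon],C[\eta]}\approx\int dx\,\omega(\epsilon,\eta)\ ,\qquad
\omega=\omega_+-\omega_-\ ,
\end{equation}
where
\begin{equation}
\omega_\pm(\epsilon,\eta)=\sum_{i,j=1}^K
\big(\epsilon_{\pm i},[A_{\pm(N-i-j)},\eta_{\pm j}]\big)\ .
\end{equation}
This algebra contains no derivative of the delta function, and the two
chiralities decouple. Since $(\ ,\ )$ is non-degenerate, the kernels of
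$\omega_\pm$ are
\begin{equation}\label{ker}
\begin{split}
\mathcal K_+&=\{\epsilon\in\mA_{[1,K]}:\ [L,\epsilon]_j=0\ \text{ for }j>M\}\ ,\\
\mathcal K_-&=\{\epsilon\in\mA_{[-K,-1]}:\ [L,\epsilon]_j=0\ \text{ for }j<-M\}\ .
\end{split}
\end{equation}
The next section shows that there are no other constraints. The first class
ones are therefore the $C[\epsilon]$ with
$\epsilon\in\mathcal K_-\oplus\bh\oplus\mathcal K_+$.

To separate the second class constraints we make the usual assumption of
Dirac's method \cite{HT}: $L(x)$ stays in a region where $\omega_\pm$ have
constant rank. For an ordinary Lie algebra this holds on the dense open set
where the ranks are maximal. We return to superalgebras in section \ref{s6}.

Choose a complement $\mathcal B$ of $\mathcal K_+\oplus\mathcal K_-$ in
$\mA_{[1,K]}\oplus\mA_{[-K,-1]}$. Then $\omega$ is non-degenerate on
$\mathcal B$. For a functional $X$ write
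$\pb{X,C[\eta]}\approx\int dx\,\alpha_X(\eta)$. Define
$\epsilon_X(x)\in\mathcal B$ by $\omega(\epsilon_X,\eta)=\alpha_X(\eta)$ for
all $\eta\in\mathcal B$. Then $X-C[\epsilon_X]$ commutes weakly with the
second class constraints, so the Dirac bracket is
\begin{equation}\label{dirac}
\pb{X,Y}^*\approx\pb{X-C[\epsilon_X],Y}
\approx\pb{X,Y}-\int dx\,\omega(\epsilon_X,\epsilon_Y)\ .
\end{equation}
For $X=\int dx\,(f,L(z))$ with a test function $f(x)$, equation (\ref{LC})
gives
\begin{equation}\label{alpha}
\alpha_X(\eta)=-\big(\partial_1f+[L(z),f],\,\eta(z)\big)\ .
\end{equation}
By (\ref{jet}), equations (\ref{can}), (\ref{dirac}) and (\ref{alpha})
determine the Dirac brackets of all left-invariant currents. Only a finite
matrix has to be inverted, so these brackets are local. They contain at most
two derivatives of the delta function.

\section{Hamiltonian and time evolution}\label{s5}

The Wess-Zumino term is linear in velocities and drops out of the canonical
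Hamiltonian. Its density is
\[
\frac14\sum_{K<c\le M}\big[(J_0^{(c)},J_0^{(-c)})+(J_1^{(c)},J_1^{(-c)})\big]
=\frac12\sum_{K<c\le M}\big[(A_c,A_{N-c})+(A_{-c},A_{c-N})\big]\ .
\]
We may extend the sum to all $0<c<N$, because each added term contains a
constraint. This gives a Hamiltonian that is independent of $K$,
\begin{equation}\label{H}
H_0=\frac12\int dx\sum_{c=1}^{N-1}\big[(A_c,A_{N-c})+(A_{-c},A_{c-N})\big]\ .
\end{equation}
From (\ref{L}) we find that its variation has
\[
\xi=\sum_{c=1}^{N-1}(A_c-A_{-c})\ ,\qquad
N\zeta=\sum_{c=1}^{N-1}c\,(A_c+A_{-c})\ .
\]
On $\Sigma_K$ these are the value and the derivative at $z=1$ of
$U=L_{>0}-L_{<0}$. Moreover
\begin{equation}\label{U}
\partial_1U+[L,U]=\partial_1U+[A_0,U]-2[L_{>0},L_{<0}]\ \in\ \mA_{[-M,M]}\ .
\end{equation}
So the rule (\ref{rule}) applies, and $H_0$ is first class.

The total Hamiltonian is $H_0+C[\epsilon]$, with Lagrange multipliers
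$\epsilon\in\mA_{[-K,K]}$. It generates
\begin{equation}\label{evol}
J_0=U(1)+\epsilon(1)\ ,\qquad
\partial_0L=\partial_1(U+\epsilon)+[L,U+\epsilon]\ .
\end{equation}
The first equation identifies the multipliers as
\begin{equation}
\epsilon_0=J_0^{(0)}\ ,\qquad\epsilon_j=J_-^{(j)}\ ,\qquad
\epsilon_{-j}=J_+^{(-j)}\qquad(1\le j\le K)\ .
\end{equation}
Then $U+\epsilon=\frac12(L_++L_-)$, and the second equation is the flatness
of (\ref{lax}).

By (\ref{U}), the evolution preserves the constraints if and only if
$[L,\epsilon]\in\mA_{[-M,M]}$. This condition is linear and homogeneous in the
multipliers. It has the solution $\epsilon=0$ at every point of $\Sigma_K$,
so it places no restriction on the canonical variables.

The flow with $\epsilon=0$ is that of the $K=0$ model. On $\Sigma_0$ and for
$j>M$ it reads
\[
\partial_-A_j=[A_0,A_j]-2\sum_{i>j}[A_i,A_{j-i}]\ ,
\]
and similarly for $j<-M$. These transport equations are linear and
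homogeneous in the constraints. A solution that starts on $\Sigma_K$
therefore stays there. No assumption on the rank was used in this section.

\begin{result}
For all $\bg$, $N$ and $K$ there are no secondary constraints. The surfaces
$\Sigma_0\supset\Sigma_1\supset\dots$ are invariant under the flow of Young's
model. The model with label $K$ is the restriction of this flow to
$\Sigma_K$, supplemented by arbitrary multipliers in
$\mathcal K_-\oplus\bh\oplus\mathcal K_+$.
\end{result}

In particular, in the gauge $\epsilon_{>0}=\epsilon_{<0}=0$ its solutions are
exactly the solutions of Young's model with $J_-^{(j)}=J_+^{(-j)}=0$ for
$1\le j\le K$. These truncated equations are the Lorentzian counterparts of
the elliptic systems studied by Terng \cite{Terng} and Khemar \cite{Khemar}.

\section{Local symmetries of the sigma model}\label{s6}

We first show that the first class constraints give exact symmetries of the
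action. Let $g$ be any field, not necessarily a solution, and put
$L=\frac12(L_+-L_-)$. Take $\delta g=g\,\epsilon(1)$ with
$\epsilon(x^0,x^1)\in\mA_{[1,K]}$, which may depend on the field.

By (\ref{curv}) we have $E^{(-j)}=-F_{N-j}$ for $1\le j\le K$. The derivative
terms in $F$ have degree at most $M$, so they do not contribute to these
coefficients. Since $[L_+,L_-]=2[L,L_-]$, we find
\begin{equation}
\delta S=\frac12\int d^2x\,(\epsilon,F)_N
=\int d^2x\,([\epsilon,L],L_-)_N\ .
\end{equation}
If $\epsilon\in\mathcal K_+$, the two factors have degrees at most $M$ and
$K$. As $M+K<N$, we get $\delta S=0$. For $\epsilon\in\mathcal K_-$ the same
steps give $\delta S=-\int d^2x\,([\epsilon,L],L_+)_{-N}=0$.

In a region of constant rank put $k_\pm=\dim\mathcal K_\pm$. By Result 2, the
general solution contains exactly $\dim\bh+k_++k_-$ arbitrary functions, so
there are no further gauge symmetries. The surface $\Sigma_K$ has
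$\dim\mA_{[-M,M]}$ variables per point, and each first class constraint
removes one more.

\begin{result}
The transformations $\delta g=g\,\epsilon(1)$ with
$\epsilon\in\mathcal K_-\oplus\bh\oplus\mathcal K_+$ leave the action
invariant off shell. In a region of constant rank they are all the gauge
symmetries, and the number of physical phase space variables per point is
\begin{equation}\label{dof}
2\sum_{j=1}^{M}\dim\bg_j-k_+-k_-\ ,
\end{equation}
with even and odd dimensions counted separately.
\end{result}

For $N=4$ and $K=1$, the condition $\epsilon\in\mathcal K_+$ is
$[J_+^{(2)},\epsilon_1]=0$. This is the familiar equation for the parameter
of $\kappa$-symmetry \cite{Vicedo,Zarembo}. On $AdS_5\times S^5$ it has
non-zero solutions only when the Virasoro constraint holds. We now construct
symmetries that need no such condition.

Let $p$ be a homogeneous invariant polynomial on $\bg$ of degree $e+1$, with
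$p(\Omega y)=\exp(2\pi it/N)\,p(y)$. Its gradient is defined by
$\delta p(y)=(\nabla p(y),\delta y)$. It satisfies
\[
[\nabla p(y),y]=0\ ,\qquad
\nabla p(\Omega y)=\exp(2\pi it/N)\,\Omega\nabla p(y)\ .
\]
Define $\rho\in\{1,\dots,N\}$ by $\rho\equiv eM-t \pmod N$, and put
\begin{equation}
B_p(z)=z^{\rho-eM}\,\nabla p(L(z))\ .
\end{equation}
This Laurent polynomial is equivariant and commutes with $L$. On $\Sigma_K$
its highest term is $z^\rho\,\nabla p(A_M)$. If $\rho\le K$, then
$\epsilon_p=(B_p)_{>0}$ lies in $\mA_{[1,K]}$. Moreover
$[L,\epsilon_p]=-[L,(B_p)_{\le0}]$ has degree at most $M$. Hence
$\epsilon_p\in\mathcal K_+$, and
\begin{equation}\label{kappa}
\delta g=\kappa(x^0,x^1)\;g\;\epsilon_p(1)
\end{equation}
is a local symmetry for every commuting function $\kappa$. It is polynomial
in the currents and requires no assumption on the rank.

These symmetries are complete under the following condition.
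\begin{itemize}
\item[(R)] There are invariants $p_1,\dots,p_\ell$ as above whose gradients at
$A_M$ form a basis of the centraliser of $A_M$ in $\bg$.
\end{itemize}
The condition persists under small or nilpotent changes of $A_M$, because the
gradients stay independent and the rank of $\mathrm{ad}\,A_M$ cannot drop.

Assume (R), and let $\epsilon\in\mathcal K_+$ have highest term
$\epsilon_jz^j$. The coefficient of $z^{M+j}$ in (\ref{ker}) gives
$[A_M,\epsilon_j]=0$. So $\epsilon_j$ is a combination of those
$\nabla p_i(A_M)$ for which $\rho_i=j$. Subtracting the same combination of
the $\epsilon_{p_i}$ lowers the degree of $\epsilon$ and keeps it in
$\mathcal K_+$. By induction, the $\epsilon_{p_i}$ with $\rho_i\le K$ span
$\mathcal K_+$. They are independent because their highest coefficients are.

\begin{result}
Where (R) holds, $\omega_+$ has constant rank, the symmetries (\ref{kappa})
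give a basis of $\mathcal K_+$, and
\begin{equation}\label{count}
k_+=\#\{i:\ (e_iM-t_i)\bmod N\in\{1,\dots,K\}\}\ .
\end{equation}
The same holds for $\mathcal K_-$ after the replacements $z\to1/z$,
$A_M\to A_{-M}$ and $t_i\to-t_i$.
\end{result}

For a reductive Lie algebra, Kostant's theorem \cite{Kostant} states that the
gradients of the basic invariants at $y$ form a basis of the centraliser of
$y$ whenever $y$ is regular. The basic invariants can be chosen to be
eigenfunctions of $\Omega$, since $\Omega$ has finite order. Thus (R) holds
generically as soon as $\bg_M$ contains a regular element. For a simple
algebra with inner $\Omega$ we have $t_i=0$, and the $e_i$ are the exponents.

As a first example take $N$ copies of a simple Lie algebra $\mathbf k$,
permuted cyclically by $\Omega$. A generic element of $\bg_{\pm M}$ is
regular. Each basic invariant of $\mathbf k$ occurs once with each value of
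$t$. Hence $k_\pm=K\,\mathrm{rank}\,\mathbf k$.

As a second example take $gl(N)$ and give the matrix unit $E_{ab}$ the degree
$b-a$. The target is the complexified flag manifold. For $N=2n$ and odd $K$
we may equally take $gl(n|n)$, with basis vectors of alternating parity. This
is a supercoset of the kind considered in \cite{Kluson}, and its $A_M$ is
even.

Put $d=\gcd(M,N)=\gcd(K+1,N)$. A generic $A_M$ is a weighted permutation
matrix with $d$ cycles, and it has $N$ distinct eigenvalues. Its centraliser
has the basis $A_M^e$, $0\le e<N$, so (R) holds with
$p(y)=\str\,y^{e+1}/(e+1)$. The residue $eM \bmod N$ runs $d$ times through
the multiples of $d$. There are $(K+1)/d-1$ such multiples between $1$ and
$K$. Therefore
\begin{equation}
k_\pm=K+1-\gcd(K+1,N)\ .
\end{equation}
At generic points the extra constraints are all second class exactly when
$K+1$ divides $N$. The supercoset of $GL(5|5)$ with $K=3$ has two bosonic
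local symmetries of each chirality.

For $GL(5)$ with $K=1$, the symmetry (\ref{kappa}) is, after rescaling
$\kappa$,
\[
\delta g=\kappa\,g\,\big(J_+^{(3)}\big)^2\ .
\]
This is easy to check directly. Equation (\ref{E}) gives
$E^{(4)}=-[J_+^{(3)},J_-^{(1)}]$, which is orthogonal to $(J_+^{(3)})^2$.

For supercosets with even $K\ge2$ the coefficient $A_M$ is odd, and the rank
need not be constant even generically. Take $n$ copies of a simple
superalgebra $\mathbf k$, and let $\Omega$ be the cyclic shift whose $n$-th
power is the parity. Then $\bg_j$ is the even or odd part of $\mathbf k$,
according to the parity of $j$. When the odd fields vanish, $L$ has degree
$M-1$. Both $\epsilon=\epsilon_1z$ and $\eta=(z^{K-M+1}L)_{>0}$ then lie in
$\mathcal K_+$. To first order in the odd fields, however,
$\omega_+(\epsilon,\eta)=(\epsilon_1,[A_M,A_{M-1}])$, which does not vanish.
So these vectors do not extend to elements of the kernel, and (\ref{dirac})
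and (\ref{dof}) do not apply. Result 2, the symmetries (\ref{kappa}) and the
Poisson brackets of the next section remain valid.

\section{Conserved charges of the sigma model}\label{s7}

Let $m(x)$ be the monodromy of $\partial_1\Psi=\Psi L(w)$ around the circle,
based at $x$ and taken in a finite-dimensional representation of $\bg$. The
transfer matrix is $T(w)=\str\,m$. Its variation is
\begin{equation}\label{dT}
\delta T(w)=\int dx\,(G_w,\delta L(w))\ ,
\end{equation}
where $G_w(x)$ is defined by $(G_w,y)=\str(m\,y)$ for all $y$ in $\bg$. From
$\partial_1m=[m,L(w)]$ we get
\begin{equation}\label{G}
\partial_1G_w+[L(w),G_w]=0\ .
\end{equation}
After an integration by parts, (\ref{dT}) therefore vanishes for every
variation $\delta L=\partial_1V+[L,V]$ with periodic $V$. By (\ref{LC}) and
(\ref{evol}),
\begin{equation}\label{first}
\pb{T(w),C[\epsilon]}\approx0\quad\text{for all }\epsilon\in\mA_{[-K,K]}\ ,
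\qquad\pb{T(w),H_0}\approx0\ .
\end{equation}

It remains to compute $\pb{T(z),T(w)}$. For $K=0$ its vanishing is known
\cite{Ke1}. We give a short derivation that holds on the whole phase space.
Put $a=1-w^{-N}$. By (\ref{L}),
\[
L(w)=\sum_{c=0}^{N-1}w^c\Big[aP^{(c)}+\Big(1-\frac{ac}N\Big)J^{(c)}\Big]\ .
\]
So the variation of $T(w)$ has
\begin{equation}
\xi=a\sum_{c=0}^{N-1}w^cG_w^{(-c)}\ ,\qquad
N\zeta=\sum_{c=0}^{N-1}(N-ac)\,w^cG_w^{(-c)}\ .
\end{equation}
For $w^N\neq1$ consider the equivariant function
\begin{equation}
V(z)=\frac{a\,(1-w^N)}{1-(w/z)^N}\sum_{c=0}^{N-1}\Big(\frac wz\Big)^cG_w^{(-c)}\ ,
\end{equation}
which is the usual $r$-matrix of the $Z_N$ coset applied to $G_w$. Clearly
$V(1)=\xi$. Using $aw^N=w^N-1$ we also find $V'(1)=N\zeta$.

The residue of $\partial_1V+[L,V]$ at $z=w$ vanishes by (\ref{G}). By
equivariance, so do the residues at the other roots of $z^N=w^N$. Since $V$
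is regular at $0$ and at $\infty$, it follows that $\partial_1V+[L,V]$ lies in
$\mA_{[-N,N-1]}$. The rule (\ref{rule}) now shows that $T(w)$ acts on $L(z)$
as a gauge transformation. Hence $\pb{T(z),T(w)}=0$ for $z^N\neq w^N\neq1$,
and by continuity for all non-zero $z$ and $w$. Finally, (\ref{first}) gives
$\epsilon_{T}=0$ in (\ref{dirac}).

\begin{result}
For all $\bg$, $N$ and $K$, the transfer matrices in all representations are
conserved, first class and in involution. Wherever the Dirac bracket is
defined, $\pb{T(z),T(w)}^*=0$, and they descend to commuting functions on the
reduced phase space.
\end{result}

We close with the symmetry under left multiplication. Its charge is
\begin{equation}
Q[\lambda]=\int dx\,(g^{-1}\lambda g,P)\ ,
\end{equation}
with constant $\lambda$. It generates $\delta g=\lambda g$, lifted to phase
space, and so it has zero bracket with the left-invariant variables $J$ and
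$P$. It is therefore first class and commutes with $H_0$ and $T(w)$ for every
$K$.

The charge used in \cite{Kluson} omits the component $P^{(0)}$. Up to
normalisation it equals $Q[\lambda]-C[\epsilon_0]$, with
$\epsilon_0=(g^{-1}\lambda g)^{(0)}$. By (\ref{LC}) it acts as a local $H$
transformation on all left-invariant currents, whether even or odd. This is
the behaviour that was expected in \cite{Kluson}. The additional term found
there for the odd currents is absent.

\begin{thebibliography}{99}

\bibitem{MT}
R.~R.~Metsaev and A.~A.~Tseytlin,
\emph{``Type IIB superstring action in $AdS_5\times S^5$ background,''}
arXiv:hep-th/9805028.

\bibitem{BBHZZ}
N.~Berkovits, M.~Bershadsky, T.~Hauer, S.~Zhukov and B.~Zwiebach,
\emph{``Superstring theory on $AdS_2\times S^2$ as a coset supermanifold,''}
arXiv:hep-th/9907200.

\bibitem{BPR}
I.~Bena, J.~Polchinski and R.~Roiban,
\emph{``Hidden symmetries of the $AdS_5\times S^5$ superstring,''}
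arXiv:hep-th/0305116.

\bibitem{Young}
C.~A.~S.~Young,
\emph{``Non-local charges, $Z_m$ gradings and coset space actions,''}
arXiv:hep-th/0503008.

\bibitem{KY}
D.~Kagan and C.~A.~S.~Young,
\emph{``Conformal sigma-models on supercoset targets,''}
arXiv:hep-th/0512250.

\bibitem{Kluson}
J.~Kluso\v{n},
\emph{``Hamiltonian analysis of non-linear sigma model on supercoset target,''}
arXiv:hep-th/0608146.

\bibitem{Ke1}
S.-M.~Ke, X.-Y.~Li, C.~Wang and R.-H.~Yue,
\emph{``Classical exchange algebra of the nonlinear sigma model on a
supercoset target with $Z_{2n}$ grading,''}
Chin.\ Phys.\ Lett.\ {\bf 28} (2011) 101101.

\bibitem{LMV}
S.~Lacroix, M.~Magro and B.~Vicedo,
\emph{``Local charges in involution and hierarchies in integrable
sigma-models,''} arXiv:1703.01951.

\bibitem{VicedoG}
B.~Vicedo,
\emph{``On integrable field theories as dihedral affine Gaudin models,''}
arXiv:1701.04856.

\bibitem{Magro}
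M.~Magro,
\emph{``The classical exchange algebra of $AdS_5\times S^5$ string theory,''}
arXiv:0810.4136.

\bibitem{Vicedo}
B.~Vicedo,
\emph{``Hamiltonian dynamics and the hidden symmetries of the
$AdS_5\times S^5$ superstring,''} arXiv:0910.0221.

\bibitem{Ke2}
S.-M.~Ke et al.,
\emph{``Flat currents of a Green-Schwarz sigma model on supercoset targets
with $Z_{4m}$ grading,''} Int.\ J.\ Mod.\ Phys.\ A {\bf 23} (2008) 4219.

\bibitem{Ke3}
S.-M.~Ke et al.,
\emph{``The classical exchange algebra of a Green-Schwarz sigma model on
supercoset target space with $Z_{4m}$ grading,''}
J.\ Math.\ Phys.\ {\bf 52} (2011) 083511.

\bibitem{Hoare}
B.~Hoare,
\emph{``Integrable deformations of sigma models,''} arXiv:2109.14284.

\bibitem{Osten}
D.~Osten,
\emph{``Lax pairs for new $Z_N$-symmetric coset $\sigma$-models and their
Yang-Baxter deformations,''} arXiv:2112.07438.

\bibitem{CKO}
M.~Ces\`aro, A.~Kleinschmidt and D.~Osten,
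\emph{``Integrable auxiliary field deformations of coset models,''}
arXiv:2409.04523.

\bibitem{BL}
N.~Beisert and F.~L\"ucker,
\emph{``Construction of Lax connections by exponentiation,''}
arXiv:1207.3325.

\bibitem{HT}
M.~Henneaux and C.~Teitelboim,
\emph{``Quantization of Gauge Systems,''} Princeton University Press (1992).

\bibitem{Terng}
C.-L.~Terng,
\emph{``Geometries and symmetries of soliton equations and integrable
elliptic equations,''} arXiv:math/0212372.

\bibitem{Khemar}
I.~Khemar,
\emph{``Elliptic integrable systems: a comprehensive geometric
interpretation,''} arXiv:0904.1412.

\bibitem{Zarembo}
K.~Zarembo,
\emph{``Strings on semisymmetric superspaces,''} arXiv:1003.0465.

\bibitem{Kostant}
B.~Kostant,
\emph{``Lie group representations on polynomial rings,''}
Amer.\ J.\ Math.\ {\bf 85} (1963) 327.

\end{thebibliography}
\end{document}
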